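\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\spaceS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Significant characteristic primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gill proved that a line-transitive group of a finite linear space, with socle of Lie type in characteristic $p$, is flag-transitive whenever $p$ is significant, and that the space is then a Hermitian or Ree unital. We give a short proof. Four small groups aside, a single argument with the Bruhat decomposition shows that the group is $2$-transitive on points. It applies to all types, ranks and point-stabilizers at once.
\end{abstract}

\section{Background and statement of result}

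In a {\it linear space} $\spaceS$ the lines are sets of points, and each pair of distinct points lies in a unique line. Our spaces are finite and {\it non-trivial}: there is more than one line, and no line has fewer than three points. An incident point-line pair is called a {\it flag}.

Let $G\leq\Aut\spaceS$ be transitive on lines. By Block's theorem \cite{block}, $G$ is transitive on points too. If there are $v$ points and $b$ lines, each line having $k$ points, then
\begin{equation}\label{equation:count}
bk(k-1)=v(v-1), \qquad (k-1)\mid(v-1), \qquad k(k-1)\leq v-1,
\end{equation}
the last relation being Fisher's inequality. Following Camina, Neumann and Praeger \cite{cnp}, we call a prime {\it significant} when it divides both $b$ and $v-1$.

Work on line-transitive almost simple groups seeks to extend the results of \cite{kleidman, saxl} on flag-transitive groups. The following theorem of Gill \cite[Theorem 1]{gill} is one of its tools; it is used, for example, in the treatment of large classical groups in \cite{cgz}.

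\begin{theorem}\label{theorem:main}
Let $G$ be a line-transitive group of automorphisms of a linear space $\spaceS$, and let the socle $T$ of $G$ be a simple group of Lie type in characteristic $p$. If $p$ is significant, then $G$ is flag-transitive and one of the following holds:
\begin{itemize}
\item $\spaceS$ is a Hermitian unital and $U_3(q)\leq G\leq P\Gamma U_3(q)$;
\item $\spaceS$ is a Ree unital and ${}^2G_2(q)'\leq G\leq \Aut({}^2G_2(q))$.
\end{itemize}
\end{theorem}

\begin{remark}
We count $Sp_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ and ${}^2G_2(3)'$ as groups of Lie type. The derived group in the second item matters only for $q=3$, where ${}^2G_2(3)'$ is itself an example.

Our definition of non-triviality is that of the published version of \cite{gill}; the wording of the preprint also admits $k=2$. In that case $G$ is transitive on unordered pairs of points and contains an involution, so it is again flag-transitive. The complete graphs must then be added to the list, as $PSL_2(5)$ on six points shows.
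\end{remark}

The only earlier proof known to us is the one in \cite{gill}. It reduces to $G=T$ through the classification of exceptional permutation groups \cite{gms}, and then studies the possible line-stabilizers, first for non-maximal and then for maximal parabolic point-stabilizers. It draws on subdegrees and on lists of maximal subgroups, and has separate arguments for ${}^2A_n$, ${}^2F_4$, $A_n$, $D_m$ and $E_6$. The examples are read off from \cite{saxl}.

We replace this analysis with two observations. A pair of opposite Sylow $p$-subgroups shows that no Sylow $p$-subgroup of $T$ fixes a line (Lemma \ref{lemma:noline}). This forces a line to lie inside an orbit of a minimal parabolic subgroup (Lemma \ref{lemma:panel}), and $2$-transitivity is immediate. Kantor's theorem on $2$-transitive linear spaces \cite{kantor} is then used only to name the examples.

Several ingredients are borrowed. The subgroup $Q$ of Section \ref{section:twotransitive}, and the fact that it fixes a line, come from \cite[Section 3]{gill}. Lemma \ref{lemma:point} repeats for $T$ the Sylow argument behind \cite[Lemma 6.1]{cnp}. Opposite parabolic subgroups are used to restrict significant primes in \cite{cgz}. Finally, the property of $Q$-orbits used in Lemma \ref{lemma:panel} is a form of the standard fact that $(P\cap P')O_p(P)$ is parabolic whenever $P$ and $P'$ are \cite{boreltits}.

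From now on $G$, $T$, $p$ and $\spaceS$ satisfy the hypotheses of Theorem \ref{theorem:main}.

\section{A reduction to the socle}\label{section:socle}

In this section and the next we assume that $(T,p)$ is not one of
\begin{equation}\label{equation:small}
(Sp_4(2)',2),\quad (G_2(2)',2),\quad ({}^2F_4(2)',2),\quad ({}^2G_2(3)',3).
\end{equation}
These four pairs are settled by counting in Section \ref{section:small}.

\subsection{Group theory notation}

Groups act on the right. Let $B,N$ be the usual $BN$-pair of $T$. The root subgroups $X_r$ are indexed by roots, or by classes of roots when $T$ is twisted, and $N$ permutes them as the Weyl group permutes the indices. The positive root subgroups generate a Sylow $p$-subgroup $U$ of $T$, and the negative ones generate a Sylow $p$-subgroup $U^-$. For a fundamental root $s$, let $n_s\in N$ represent the reflection in $s$. We need the following standard facts; see \cite[Chapters 8 and 13]{carter} or \cite[Chapter 2]{gls}.
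\begin{enumerate}
\item[(F1)] $B=N_T(U)$ and $T=BNU=\langle U,U^-\rangle$. Moreover $T$ is generated by $B$ and the elements $n_s$.
\item[(F2)] Let $n\in N$. Then $U\cap U^n=1$ if and only if $U^n=U^-$. For each fundamental root $s$, the group $U^n$ contains $X_s$ or $X_{-s}=X_s^{n_s}$.
\item[(F3)] For each fundamental root $s$, the set $M=B\cup Bn_sU$ is a subgroup (a minimal parabolic), and $U=X_sQ$ where $Q=O_p(M)$.
\end{enumerate}
When $T$ has rank $1$ we have $M=T$ and $Q=1$.

\subsection{Fixed points and fixed lines}

\begin{lemma}\label{lemma:noline}
No Sylow $p$-subgroup of $T$ fixes a line.
\end{lemma}
\begin{proof}
Since $T=BNU$, every ordered pair of Sylow $p$-subgroups of $T$ is $T$-conjugate to a pair $(U,U^n)$ with $n\in N$. So, by (F2), $T$ is transitive on the pairs with trivial intersection, and the Frattini argument gives
$$G=TK,\qquad\text{where } K=N_G(U)\cap N_G(U^-).$$
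Let $A$ be a Sylow $p$-subgroup of $K$. Then $|G:TA|$ is prime to $p$.

As $p\nmid v$, each of the $p$-groups $UA$ and $U^-A$ fixes a point. These two points are distinct: otherwise $T=\langle U,U^-\rangle$ would fix a point and, being normal in $G$, would fix every point. Hence $A$ fixes the line $L$ that joins them, and so $|G:TG_L|$ is prime to $p$. But $p$ divides
$$b=|G:TG_L|\,|T:T_L|,$$
so $p$ divides $|T:T_L|$. Since $T\trianglelefteq G$, every $T$-orbit on lines has this length, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:point}
The group $U$ fixes exactly one point $\alpha$. Furthermore $B$ fixes $\alpha$, and $T$ is transitive on points.
\end{lemma}
\begin{proof}
The $T$-orbits on points have a common length, which divides $v$ and so is prime to $p$. Thus $U$ fixes a point in each of them. If $U$ fixed two points it would fix a line, contrary to Lemma \ref{lemma:noline}. So there is a single orbit and a single fixed point, and this point is fixed by $B=N_T(U)$.
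\end{proof}

\section{The action on points is $2$-transitive}\label{section:twotransitive}

Since $B$ fixes $\alpha$ and $T$ does not, (F1) provides a fundamental root $s$ such that $\beta=\alpha^{n_s}$ differs from $\alpha$. Take $M$ and $Q$ as in (F3), and put
$$\Delta=\alpha^M=\{\alpha\}\cup\beta^U.$$
This description shows that $M$ is $2$-transitive on $\Delta$. The group $Q$ fixes $\alpha$ and is normal in $M$, so it fixes $\Delta$ pointwise.

\begin{lemma}\label{lemma:panel}
A line $L$ which contains two points of $\Delta$ is contained in $\Delta$.
\end{lemma}
\begin{proof}
The group $Q$ fixes two points of $L$, so it fixes $L$. Let $\gamma\in L$. By Lemma \ref{lemma:point} and (F1), we can write $\gamma=\alpha^{nu}$ with $n\in N$ and $u\in U$. Now $U^n$ fixes $\alpha^n$, so (F2) shows that $\gamma$ is fixed by $X_s^m$, where $m$ is $u$ or $n_su$. In either case $m\in M$, whence $U^m=X_s^mQ$ and
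$$\gamma^{U^m}=\gamma^{Q}\subseteq L.$$
If this orbit had two points, then $L$ would be the unique line containing it. Then $U^m$ would fix $L$, contrary to Lemma \ref{lemma:noline}. Therefore $U^m$ fixes $\gamma$, and Lemma \ref{lemma:point} gives $\gamma=\alpha^m\in\Delta$.
\end{proof}

\begin{corollary}\label{corollary:twotransitive}
The group $G$ is $2$-transitive on points, and hence flag-transitive. Moreover $k-1$ is a power of $p$.
\end{corollary}
\begin{proof}
By line-transitivity, any ordered pair of distinct points can be mapped into the line through $\alpha$ and $\beta$. This line lies in $\Delta$, so an element of $M$ then maps the pair to $(\alpha,\beta)$.

The lines joining $\alpha$ to the other points of $\Delta$ lie in $\Delta$, so they partition $\beta^U$ into sets of size $k-1$. Thus $k-1$ divides $|U|$.
\end{proof}

\subsection{The examples}

We quote the almost simple case of Kantor's theorem. A statement that includes the groups can also be found in \cite[Theorem 1]{huber}; we allow $q=3$ in (c).

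\begin{theorem}\cite[Theorem 1]{kantor}\label{theorem:kantor}
If an almost simple group $G$ of automorphisms of a non-trivial finite linear space is $2$-transitive on points, then $q=k-1$ is a prime power and the space is one of the following:
\begin{enumerate}
\item[(a)] the projective space $PG(d,q)$, $d\geq2$;
\item[(b)] the Hermitian unital of order $q$, with $U_3(q)\leq G\leq P\Gamma U_3(q)$;
\item[(c)] the Ree unital of order $q$, with ${}^2G_2(q)\leq G\leq\Aut({}^2G_2(q))$.
\end{enumerate}
\end{theorem}

By Corollary \ref{corollary:twotransitive} this applies to $\spaceS$, and $q$ is a power of $p$. In case (a),
$$b=\frac{(q^{d+1}-1)(q^d-1)}{(q^2-1)(q-1)}$$
is prime to $p$, so $p$ is not significant. Hence (b) or (c) holds, which proves Theorem \ref{theorem:main} outside the list (\ref{equation:small}).

\section{The socle is small}\label{section:small}

Let $(T,p)$ be one of the pairs in (\ref{equation:small}). The facts we use about these four groups are in the Atlas \cite{atlas}. In each case $|G:T|$ is a power of $p$. The number of $T$-orbits on points divides both $|G:T|$ and $v$, so $T$ is transitive on points. Thus a point-stabilizer $T_\alpha$ is a proper subgroup of index $v\equiv1\pmod p$.

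\subsection{$p=2$}

The maximal subgroups of odd index contain a Sylow $2$-subgroup with prime index, so the possibilities for $v$ are as follows.
$$\begin{array}{c|c|c|c}
T & |T| & \text{odd indices of maximal subgroups} & v\\ \hline
Sp_4(2)' & 2^3\cdot45 & 15 & 15,\ 45\\
G_2(2)' & 2^5\cdot189 & 63 & 63,\ 189\\
{}^2F_4(2)' & 2^{11}\cdot8775 & 1755,\ 2925 & 1755,\ 2925,\ 8775
\end{array}$$
Both $b$ and $k(k-1)$ are even, so $v\equiv1\pmod4$ by (\ref{equation:count}). This leaves $v=4c+1$ with $c=11$, $47$ or $731=17\cdot43$ respectively. In each case $c$ is prime to $|G|$, and hence to $b$. By (\ref{equation:count}), $k(k-1)$ is then a multiple of $2c$, is not a multiple of $4$, and is at most $4c$. So $k(k-1)=2c$. But none of $22$, $94$, $1462$ is a product of two consecutive integers.

\subsection{$p=3$}

Here $T\cong PSL_2(8)$. Its proper subgroups of index prime to $3$ are $C_9$ and $D_{18}$, of index $56$ and $28$. So $v=28$ and $T_\alpha\cong D_{18}$, and (\ref{equation:count}) gives $k=4$ and $b=63$.

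A Sylow $2$-subgroup $E$ of $T$ is elementary abelian of order $8$, and it fixes a line $L$ because $b$ is odd. Point-stabilizers in $E$ have order at most $2$. Hence $E$ is transitive on the four points of $L$, and some involution of $E$ fixes them all. In particular $G$ is flag-transitive.

The $63$ involutions of $T$ are conjugate, and nine of them lie in $T_\alpha$, so each fixes exactly $28\cdot9/63=4$ points. The lines of $\spaceS$ are therefore precisely the fixed-point sets of these involutions. This is the definition of the Ree unital of order $3$ \cite{luneburg}, and the proof of Theorem \ref{theorem:main} is complete.

\section{Concluding remarks}

Since $b$ divides $v(v-1)$, a prime which divides $b$ but not $v$ is significant. Theorem \ref{theorem:main} therefore yields the following.

\begin{corollary}
Let $G$ be line-transitive on a linear space other than a Hermitian or Ree unital, with socle a simple group of Lie type in characteristic $p$. If a Sylow $p$-subgroup of $G$ fixes a point, then it fixes a line.
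\end{corollary}

Outside the list (\ref{equation:small}), the proof of flag-transitivity uses nothing about $T$ beyond (F1)--(F3), not even the description of its automorphisms. The classification of $2$-transitive groups enters only through Theorem \ref{theorem:kantor}, at the step where \cite{gill} appeals to the larger classification of flag-transitive spaces.

\end{document}
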